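# Zeros of the Pfaffian for coalescing particles: Bernoulli decomposition and sharp normal approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Śniady proved that the empty-interval probabilities of the basin walls of any coalescing skip-free process are Pfaffians. We strengthen this theorem, in the same generality, by locating the zeros of the associated generating functions. The generating polynomial of the Pfaffians has no zero in the open unit polydisc. The number of walls in an interval has a real-rooted generating function, so on a lattice it is distributed as a sum of independent Bernoulli variables. We also prove that every linear statistic with test function bounded by 1 is, after standardization, within Kolmogorov distance $C/\sigma$ of a Gaussian. Here $\sigma$ is its standard deviation and $C$ is absolute. Finally, we answer Śniady's question on the sign of the mixed cumulants.

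## 1. Introduction

In a *coalescing skip-free process*, particles on $\mathbb Z$ or $\mathbb R$ move independently according to a strong Markov process, cannot change order without meeting, and merge when they meet. The dynamics may be inhomogeneous in space and time. Fix a time $T>0$. If every point is initially occupied, the starting points that merge into one survivor form its *basin*. The boundaries between basins are the *walls*. Thus there is no wall between two starting points exactly when their particles have coalesced.

### Known results

The main theorem of [S1], which rests on [S2], is the following.

**Theorem 0** (Śniady). *Let $a_1<b_1\le a_2<\dots\le a_n<b_n$. Let $A$ be the $2n\times2n$ antisymmetric matrix whose entry $A_{kl}$, $k<l$, is the probability that particles from the $k$-th and $l$-th endpoints meet by time $T$. Then*
$$\mathbb P(\text{no wall in any }(a_i,b_i))=\operatorname{Pf}A .$$

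Pfaffian formulas were found earlier for Brownian motions [TZ1] and for continuous-time random walks [GPTZ]. They were extended to all Brownian entrance laws in [TZ2]. The best results I know on the fluctuations of the number $N_L$ of walls in $[0,L]$, and of related statistics, are these.

* Śniady [S1, Theorems 4.1 and 4.3] bounds each cumulant by $\kappa_k(N_L)=O_k(L)$. He assumes that crossing probabilities decay faster than every power, uniformly in space, and makes further assumptions in the continuum. A central limit theorem follows if also $\operatorname{Var}N_L\asymp L$. Remark A.5 of [S1] asserts the rate $L^{-1/2}$ in this regime, but does not estimate the dependence of the constants on $k$ that this requires.
* For Brownian motions, Glinyanaya and Fomichov [GF] prove the central limit theorem with rate $L^{-1/2}(\log L)^2$. Dorogovtsev and Glinyanaya [DG] prove it for periodic test functions.

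### New results

Everything below holds for every coalescing skip-free process.

**Theorem 1** (Lee–Yang property). *In the setting of Theorem 0, let $\xi_i$ indicate that $(a_i,b_i)$ contains no wall. For $J\subseteq\{1,\dots,n\}$, let $A_J$ be the submatrix of $A$ on the endpoints of the intervals in $J$. Then*
$$F(t)=\mathbb E\prod_{i=1}^n(1+t_i\xi_i)=\sum_J\operatorname{Pf}(A_J)\prod_{i\in J}t_i$$
*is nonzero whenever all $|t_i|<1$.*

Theorem 0 identifies the coefficients of $F$; the non-vanishing is new. The radius 1 is optimal, since $F=1+A_{12}t$ for $n=1$ and $A_{12}$ can be arbitrarily close to 1.

From now on $\Xi$ denotes either the point process of walls, or the point process of survivors at time $T$ from any deterministic countable initial set. (A dense initial set gives the maximal entrance law.) We assume only that $\Xi$ is locally finite, which is automatic on $\mathbb Z$.

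**Theorem 2** (real zeros).

*(a) Start particles at $x_1\le\dots\le x_m$. Let $N$ be the number of survivors and $H(z)=\mathbb Ez^N$. For $i<j$ let $A_{ij}$ be the meeting probability, and put*
$$M_{ii}=1,\qquad M_{ij}=2-A_{ij},\qquad M_{ji}=A_{ij}.$$
*Let $U_{ij}=1$ if $j-i$ is positive and odd, and $U_{ij}=0$ otherwise. Then*
$$H(z)H(1-z)=\det\big(z(1-z)M-U\big),\tag{1}$$
*and all zeros of $H$ are real. The variable $N-1$ is distributed as a sum of independent Bernoulli variables with parameters*
$$\lambda_j=\frac{2}{1+\sqrt{1-4u_j}},$$
*where the $u_j\le0$ are the roots of the polynomial $u^{-1}\det(uM-U)$.*

*(b) For every bounded interval $I$ there are $\gamma\ge0$ and summable $\lambda_j\in[0,1]$ such that*
$$\mathbb Ez^{\Xi(I)}=e^{\gamma(z-1)}\prod_j(1-\lambda_j+\lambda_jz).$$

If the $x_i$ are consecutive lattice sites, $N-1$ is the number of walls between $x_1$ and $x_m$.

For a random variable $Y$ with variance $\sigma^2>0$, let $d(Y)$ be the Kolmogorov distance between $(Y-\mathbb EY)/\sigma$ and a standard Gaussian. The letter $C$ denotes absolute constants, independent of the process and of $T$.

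**Theorem 3** (all linear statistics). *Let $f$ be a real Borel function with bounded support and $|f|\le1$. Put $Y=\sum_{x\in\Xi}f(x)$ and $\sigma^2=\operatorname{Var}Y$. Then*
$$|\kappa_k(Y)|\le 2000^k\,k!\,(2+\sigma^2)\qquad(k\ge2),\tag{2}$$
*and $d(Y)\le C/\sigma$ if $\sigma>0$.*

Theorem 2 gives $\operatorname{Var}N_L\le\mathbb EN_L$. So $\kappa_k(N_L)=O_k(1+\mathbb EN_L)$ holds without any of the decay or regularity hypotheses of [S1].

**Corollary 4.** *Let $B$ be a bounded Borel set, and let $\Xi(B)$ have mean $\mu$ and variance $\sigma^2>0$.*

*(a) We have $\dfrac{3}{8(4\sigma+1)}\le d(\Xi(B))\le \dfrac C\sigma$. Hence, along any sequence of processes, times and sets, the count is asymptotically normal if and only if its variance diverges.*

*(b) If $B$ is an interval, then $k!\,\mathbb P(\Xi(B)=k)$ is log-concave in $k$, and*
$$\sup_k\Big|\sigma\,\mathbb P(\Xi(B)=k)-(2\pi)^{-1/2}e^{-(k-\mu)^2/2\sigma^2}\Big|\le C/\sigma .$$

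*(c) For Brownian motions under the maximal entrance law, and $f,Y$ as in Theorem 3, we have $d(Y)\le CT^{1/4}/\|f\|_2$. In particular, the factor $(\log L)^2$ in [GF] can be removed, and the resulting rate is optimal.*

The covariance of two wall indicators is nonpositive, and Remark 3.3 of [S1] asks whether the mixed cumulants of order $k\ge3$ also have a definite sign.

**Proposition 5.** *For every $k\ge3$, the mixed cumulant of the wall indicators of $k$ disjoint intervals can be strictly positive and can be strictly negative.*

Real zeros are known in some other models, such as non-spatial death chains with quadratic rates [LV] and the total number of real eigenvalues of elliptic real Ginibre matrices [Fo]. Deducing normal limits from zero-free regions is classical. However, for a generating polynomial of degree $n$, a zero-free neighbourhood of $z=1$ gives a normal limit in general only when $\sigma\gg\log n$ [MS]. Section 5 removes this loss for coalescing systems.

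### Standard facts on matrices

A matrix is *totally nonnegative* (TN) if all its minors are nonnegative, and *totally positive* (TP) if they are all positive. Products of TN matrices are TN. We use the following facts about square matrices; see [Pin].

* **(T1)** Every TN matrix is a limit of TP matrices (Whitney).
* **(T2)** Every invertible TN matrix is a product of positive diagonal matrices and matrices $I+cE_{i,i\pm1}$, where $c\ge0$ and $E_{ij}$ is a matrix unit (Loewner–Whitney).
* **(T3)** The eigenvalues of a TN matrix are real and nonnegative (Gantmacher–Krein).
* **(T4)** If $B$ is invertible and TN, and $D=\operatorname{diag}((-1)^i)$, then $DB^{-1}D$ is TN.

## 2. Karlin–McGregor vectors

Call a random vector $X_0\le\dots\le X_n$ a *KM vector* if
$$\mathbb P(X_{i_1}\in E_1,\dots,X_{i_k}\in E_k)=\det\big[\mathbb P(X_{i_a}\in E_b)\big]_{a,b=1}^k\tag{3}$$
for all $i_1<\dots<i_k$ and all intervals $E_1<\dots<E_k$. Its *wall vector* is given by $\eta_i=\mathbf 1\{X_{i-1}<X_i\}$, $1\le i\le n$. We call these indices $i$ *bonds*.

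The time-$T$ positions of coalescing skip-free particles with ordered starting points form a KM vector. Indeed, the left side of (3) is the probability that $k$ independent particles reach $E_1,\dots,E_k$ without meeting, so (3) is the Karlin–McGregor theorem [KM]. This is the only property of the dynamics that we use.

The KM property is preserved by deleting or repeating coordinates, and by applying one nondecreasing function to all coordinates. Rounding to finer and finer finite grids shows that every wall vector is an almost sure limit of wall vectors of finite-valued KM vectors. All our assertions about wall vectors pass to such limits, using Hurwitz's theorem for those about zeros. We may therefore assume that $X$ takes finitely many values.

Put $\Gamma_{iy}=\mathbf 1\{X_i=y\}$ and $P=\mathbb E\Gamma$. By monotonicity, the minor of $\Gamma$ on rows $i_1<\dots<i_k$ and columns $y_1<\dots<y_k$ equals $\mathbf 1\{X_{i_a}=y_a\text{ for all }a\}$. So, by multilinearity, (3) is equivalent to:

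$$\text{every minor of }P\text{ is the expectation of the corresponding minor of }\Gamma.\tag{4}$$

In particular $P$ is TN. Let $S_{yy'}=\operatorname{sgn}(y'-y)$, so that $(\Gamma S\Gamma^{\mathsf T})_{ij}=\operatorname{sgn}(X_j-X_i)$.

**Lemma 6.** *For constant matrices $G,L,R$ of compatible sizes,*
$$\mathbb E\det(G+L\Gamma R)=\det(G+LPR).$$
*For a constant antisymmetric matrix $G$ of even size and a scalar $c$,*
$$\mathbb E\operatorname{Pf}(G+c\,\Gamma S\Gamma^{\mathsf T})=\operatorname{Pf}(G+c\,PSP^{\mathsf T}).$$
*Moreover, $(PSP^{\mathsf T})_{ij}=\mathbb P(X_i<X_j)$ for $i<j$.*

*Proof.* Expand the determinant or Pfaffian of the sum into products of complementary minors or sub-Pfaffians. Then apply the Cauchy–Binet formula, or the minor summation formula [IW]
$$\operatorname{Pf}\big((\Gamma S\Gamma^{\mathsf T})_{I,I}\big)=\sum_{|K|=|I|}\det\Gamma_{I,K}\operatorname{Pf}S_{K,K}.$$
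Each expression becomes a fixed linear combination of minors of $\Gamma$, including the empty minor. The same expansions hold for $P$, so (4) gives both identities. The last assertion is the Pfaffian identity for the pair $(X_i,X_j)$. ∎

This recovers Theorem 0 for any KM vector $X_1\le\dots\le X_{2k}$. The antisymmetric matrix with upper entries $\mathbf 1\{X_i=X_j\}=1-\operatorname{sgn}(X_j-X_i)$ is block diagonal. Its Pfaffian is 1 if all blocks have even size, and 0 otherwise. Taking expectations,
$$\mathbb P(X_1=X_2,\dots,X_{2k-1}=X_{2k})=\operatorname{Pf}\big[\mathbb P(X_i=X_j)\big]_{i<j}.\tag{5}$$
By inclusion–exclusion, the law of a wall vector is therefore a polynomial function of $P$.

The next lemma, a form of Siegmund duality, lets us treat survivors as walls.

**Lemma 7.** *Let $X$ be a KM vector and $y_0<\dots<y_r$. The indicators that the cells $(y_{j-1},y_j]$ contain a coordinate of $X$ form the wall vector of a KM vector.*

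*Proof.* They form the wall vector of $X^*_j=\#\{i:X_i\le y_j\}$. This vector depends only on the cells containing the $X_i$, counting the two unbounded cells, so we may take $X$ finite-valued. With $X_{-1}=-\infty$ and $X_{n+1}=+\infty$,
$$\mathbf 1\{X_j^*=s\}=\mathbf 1\{X_{s-1}\le y_j\}-\mathbf 1\{X_s\le y_j\}.$$
So the transposed indicator matrix of $X^*$ has the form $G+L\Gamma R$. Lemma 6 gives (4) for $X^*$. ∎

## 3. Real zeros: proof of Theorem 2(a)

Let $X_1\le\dots\le X_m$ be a finite-valued KM vector, and let $N=N(X)$ be its number of distinct values. Write $u=z(1-z)$.

We may assume that $m$ is even. Indeed, repeating $X_m$ does not change $N$. It does not change $\det(uM-U)$ either: in the enlarged matrix, row $m$ minus row $m+1$ is $(0,\dots,0,-1)$, and expanding along this row returns the original determinant.

### Step 1. A Pfaffian for $H$

Put $\alpha_i=z$ for odd $i$, $\alpha_i=z-1$ for even $i$, and $\beta_i=\alpha_{i+1}$. Note that $\alpha_i\beta_i=-u$. For deterministic $x_1\le\dots\le x_m$, define an antisymmetric matrix $W^x$ by
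$$W^x_{ij}=\alpha_i\beta_j+u\,\mathbf 1\{x_i=x_j\}\qquad(i\le j).$$
We claim that $\operatorname{Pf}W^x=z^{N(x)}$. We may assume $z\ne0$. For $m=2$ the Pfaffian is $z^2$ if $x_1<x_2$, and $z^2+u=z$ otherwise.

For $m\ge4$, perform the following operation on the rows $R_i$, and the same operation on the columns.

| Case | Operation | Resulting $(1,2)$ entry |
|---|---|---|
| $x_2<x_3$ | $R_2\to R_2-(\alpha_2/\alpha_1)R_1$ | $W^x_{12}=z^{N(x_1,x_2)}$ |
| $x_1=x_2=x_3$ | $R_1\to R_1-R_3$ | $W^x_{12}+W^x_{23}=z+(1-z)=1$ |
| $x_1<x_2=x_3$ | $R_1\to R_1+zR_2-zR_3$ | $W^x_{12}+zW^x_{23}=z^2+z(1-z)=z$ |

In each case the Pfaffian and the block on the indices $3,\dots,m$ are unchanged, and the modified row vanishes in columns $3,\dots,m$. So $\operatorname{Pf}W^x$ is the displayed entry times the Pfaffian of that block. The displayed entry is always $z^{N(x)-N(x_3,\dots,x_m)}$, and the claim follows by induction.

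By Lemma 6,
$$H(z)=\operatorname{Pf}W(z),\qquad W(z)_{ij}=\alpha_i\beta_j+uA_{ij}\quad(i<j).$$

### Step 2. The product formula

Replacing $z$ by $1-z$ replaces $(\alpha,\beta)$ by $(-\beta,-\alpha)$. Hence
$$W(1-z)=W(z)+\beta\alpha^{\mathsf T}-\alpha\beta^{\mathsf T}.$$
For every antisymmetric $W$ of even size,
$$\det(W+\beta\alpha^{\mathsf T})=\operatorname{Pf}(W)\operatorname{Pf}(W+\beta\alpha^{\mathsf T}-\alpha\beta^{\mathsf T}).\tag{6}$$
To see this, take $W$ invertible and put $c=\alpha^{\mathsf T}W^{-1}\beta$. The rank-one update multiplies $\det W$ by $1+c$. The rank-two update multiplies it by $(1+c)^2$, and so multiplies $\operatorname{Pf}W$ by $1+c$; the sign in this polynomial identity is fixed at $\alpha=0$. Singular $W$ follow by continuity.

Now $\alpha_i\beta_j+\beta_i\alpha_j$ equals $1-2u$ if $j-i$ is odd, and $-2u$ otherwise. So the matrix $W(z)+\beta\alpha^{\mathsf T}$ has entries $U_{ij}-u(2-A_{ij})$ above the diagonal, $-u$ on it, and $-uA_{ji}$ below it. It therefore equals $U-uM$. Since $m$ is even, (6) proves (1).

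### Step 3. Total nonnegativity

Let $Z$ be the $m\times m$ shift matrix, with $Z_{i,i+1}=1$ and all other entries zero. We claim that $(I-Z)M$ is TN.

Let $X'$ be an independent copy of $X$, and let $\mathbb J$ be the all-ones matrix. By Lemma 6, $M=P(\mathbb J+S)P^{\mathsf T}$. Apply Lemma 6 to $X$ and then to $X'$. It shows that each minor of $(I-Z)M$ is the expectation of the corresponding minor of $V=(I-Z)\Gamma(\mathbb J+S)\Gamma'^{\mathsf T}$. With $X_{m+1}=+\infty$,
$$V_{ij}=\operatorname{sgn}(X'_j-X_i)-\operatorname{sgn}(X'_j-X_{i+1}).$$
This entry is nonnegative, and it vanishes unless $X_i\le X'_j\le X_{i+1}$.

Suppose that $V_{ij}V_{i'j'}>0$ with $i<i'$ and $j>j'$. Then
$$X'_j\le X_{i+1}\le X_{i'}\le X'_{j'}\le X'_j,$$
so columns $j$ and $j'$ of $V$ are equal. Thus, in any square submatrix of $V$, either two columns are equal or only the identity permutation contributes to the determinant. So $V$ is TN, which proves the claim.

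### Step 4. The zeros

The matrix $B=(I-Z)M(I+Z)$ is TN. Since $U=Z+Z^3+\cdots$, we have $(I-Z)U(I+Z)=Z$, and therefore
$$\det(uM-U)=\det(uB-Z).$$
If $B'$ is TP, the relation $DZD=-Z$ gives
$$\det(uB'-Z)=\det B'\cdot\det\big(uI+(DB'^{-1}D)Z\big).$$
Since $Z$ is TN, (T3) and (T4) show that all roots of this polynomial lie in $(-\infty,0]$. By (T1) and Hurwitz's theorem, the same holds for $\det(uB-Z)$. That polynomial is not identically zero, because its value at $u=1/4$ is $H(1/2)^2>0$.

If $H(z)=0$, then (1) gives $z(1-z)\in(-\infty,0]$, which forces $z$ to be real. As $H$ is a probability generating function and $N\ge1$, it follows that
$$H(z)=z\prod_j(1-\lambda_j+\lambda_jz),\qquad 0<\lambda_j\le1 .$$
Then $H(z)H(1-z)=u\prod_j(1-\lambda_j+\lambda_j^2u)$. Comparing roots in (1) gives the formula for $\lambda_j$. ∎

The order structure is essential here. If three particles independently jump to one common empty site, each with probability $1/2$, then $H(z)=z(1+3z+4z^2)/8$, which has non-real zeros.

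## 4. Elementary systems and the proof of Theorem 1

An *elementary system* starts with one particle at each site $0,\dots,n$ and runs for finitely many steps $\ell=1,\dots,L$. Step $\ell$ has a prescribed site $i_\ell$, a prescribed neighbouring site $j_\ell$, and an independent biased coin. If the coin succeeds, all particles at $i_\ell$ move to $j_\ell$. This is a coalescing skip-free process in discrete time.

The indicator matrix of one step has only one random row, so it satisfies (4). By independence and Cauchy–Binet, the final positions form a KM vector. Its matrix $P$ is the product of the one-step transition matrices.

**Lemma 8.** *The wall vector of any KM vector $(X_0,\dots,X_n)$ is a limit in law of the first $n$ wall indicators of elementary systems, possibly with more sites.*

*Proof.* We use the stochastic form of (T2), as in [GM]. We may assume that $X$ takes values in $\{0,\dots,n'\}$ with $n'\ge n$. Repeat $X_n$ so that $P$ is square. By (T1) and normalization of rows, $P$ is a limit of stochastic TP matrices $P'$.

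Factor $P'=G_1\cdots G_L$ by (T2), and put $D_\ell=\operatorname{diag}(G_{\ell+1}\cdots G_L\mathbf 1)$. These are positive diagonal matrices with $D_0=D_L=I$. Each $D_{\ell-1}^{-1}G_\ell D_\ell$ is stochastic and has at most one nonzero off-diagonal entry, adjacent to the diagonal. So it is the transition matrix of one step, and $P'$ is the matrix of an elementary system. By (5), the law of the wall vector depends continuously on this matrix. ∎

**The motion of the walls.** Let $g_\ell$ be the random map of step $\ell$. Follow the walls of $g_L\circ\dots\circ g_{\ell+1}$ as $\ell$ decreases from $L$ to $0$. Initially the map is the identity, and every bond carries a wall.

Precomposing with a successful move $i\to i+1$ makes the wall at bond $i+1$, if there is one, jump to bond $i$. A successful move $i\to i-1$ makes the wall at bond $i$ jump to bond $i+1$. Walls on the same bond merge, and a wall that leaves $\{1,\dots,n\}$ is deleted. So the walls form a coalescing system driven by the same coins in reverse order.

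**Asano contraction** [As]. Let $\mathbb D$ be the open unit disc. If $a+bv+cv'+dvv'$ has no zero in $\mathbb D^2$, then setting $v=v'$ shows that $a\neq0$ and $|d|\le|a|$. Hence $a+dv$ has no zero in $\mathbb D$. Apply this to a product $p_1(v,w)p_2(v',w')$, first in $(v,v')$ and then in $(w,w')$. We obtain:

> If two multi-affine polynomials have no zero in $\mathbb D^2$, then neither does their coefficientwise product.

**Proof of Theorem 1.** We show that, for the wall vector of any KM vector,
$$F(t)=\mathbb E\prod_i\big(1+t_i(1-\eta_i)\big)\ne0\qquad(t\in\mathbb D^n).\tag{7}$$
Theorem 1 follows by starting particles at the endpoints and setting $t_i=0$ on the gaps between the intervals.

Since $F(0)=1$, Lemma 8 and Hurwitz's theorem reduce (7) to elementary systems. When every bond carries a wall, $F\equiv1$. It remains to show that each move of the walls preserves (7).

*Deletion at bond $x$ with probability $p$.* Fix the other variables in $\mathbb D$ and write $F=a+bt_x$. Then $a\ne0$ and $|b|\le|a|$. The new polynomial is $a+(pa+(1-p)b)t_x$, which has no zero in $\mathbb D$.

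*A jump from $x$ to $y$ with probability $p$.* Put $s=t_x$ and $w=t_y$, and write $F=a+bs+cw+dsw$, where the coefficients depend on the other variables. After a successful jump, $x$ is empty, and $y$ is empty exactly when both bonds were empty before. So the new polynomial is
$$\begin{aligned}F'&=(1-p)F+p(1+s)(a+dw)\\&=a(1+ps)+b(1-p)s+c(1-p)w+d(p+s)w .\end{aligned}$$
Consider
$$h_s(v,w)=(1+ps)+(1-p)s\,v+(1-p)w+(p+s)vw .$$
It equals $q_1+s\tilde q_1$, where
$$q_r=1+r(1-p)w+rpvw,\qquad \tilde q_r=vw+r(1-p)v+rp .$$
For $0<r<1$, the polynomial $q_r$ has no zero in the closed bidisc, and $|\tilde q_r|=|q_r|$ when $|v|=|w|=1$. By the maximum principle, $|\tilde q_r|\le|q_r|$ on $\mathbb D^2$. Letting $r\to1$ gives $|\tilde q_1|\le|q_1|$. Also $q_1\ne0$ on $\mathbb D^2$. Hence $h_s$ has no zero in $\mathbb D^2$ when $s\in\mathbb D$.

Taking the coefficientwise product of $h_s$ with $a+bv+cw+dvw$, we find that
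$$a(1+ps)+b(1-p)s\,v+c(1-p)w+d(p+s)vw\ne0$$
whenever all variables lie in $\mathbb D$. As $v\uparrow1$, this polynomial tends to $F'$, and $F'(0)=1$. Hurwitz's theorem gives (7) for $F'$. ∎

## 5. Exponential moments controlled by the variance

**Proposition 9.** *Let $\eta$ be the wall vector of a KM vector, and let $f_i\in[-1,1]$. Put $Y=\sum_i f_i(\eta_i-\mathbb E\eta_i)$ and $\sigma^2=\operatorname{Var}Y$. For real $\theta$ with $|\theta|\le1/2000$,*
$$\log\mathbb Ee^{\theta Y}\le1+\sigma^2/4 .$$

By Lemma 8, it suffices to prove this for an elementary system. We fix one for this section.

### Correlation inequalities

A set of coins *forces* an event if their observed values guarantee the event, whatever the other coins show. Write $\mathcal E\,\square\,\mathcal E'$ for the event that $\mathcal E$ and $\mathcal E'$ are forced by disjoint sets of coins. The van den Berg–Kesten–Reimer inequality [Re] states that, for arbitrary events of finitely many independent coins,
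$$\mathbb P(\mathcal E\,\square\,\mathcal E')\le\mathbb P(\mathcal E)\,\mathbb P(\mathcal E').\tag{8}$$

A particle *consults* coin $\ell$ if it sits at $i_\ell$ just before step $\ell$. The coins it consults force its trajectory. Two particles that consult the same coin stay together afterwards. Therefore:

$$\text{particles whose starting sites are separated by a wall consult disjoint sets of coins.}\tag{9}$$

Likewise, wall trajectories that end at different bonds consult disjoint sets of coins. An increasing event of $(\eta_i)_{i\in J}$, when it occurs, is forced by the coins of the wall trajectories ending in $J$. By (8), increasing events on disjoint sets of bonds are thus negatively correlated. Decomposing monotone functions into indicators and iterating, we get
$$\mathbb E\prod_r\phi_r\le\prod_r\mathbb E\phi_r\tag{10}$$
for nonnegative functions $\phi_r$ of disjoint sets of bonds that are all increasing or all decreasing. This argument for negative association is due to van den Berg and Kesten [BK]; see also [GSW]. In particular, $\operatorname{Cov}(\eta_i,\eta_j)\le0$ for $i\ne j$.

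The Pfaffian formula gives a universal bound on the covariance across a cut.

**Lemma 10.** *For every $k$, $\ \sum_{i\le k<j}|\operatorname{Cov}(\eta_i,\eta_j)|\le1$.*

*Proof.* Write $a_{ij}=\mathbb P(X_i=X_j)$. For $i\le k<j$, let $\pi_{\varepsilon\varepsilon'}$ be the probability that $\eta_i=\varepsilon$, $\eta_j=\varepsilon'$, and no bond strictly between them carries a wall. Formula (5) for $(X_{i-1},X_i,X_{j-1},X_j)$ gives
$$-\operatorname{Cov}(\eta_i,\eta_j)=a_{i-1,j-1}a_{ij}-a_{i-1,j}a_{i,j-1}=\pi_{10}\pi_{01}-\pi_{00}\pi_{11}\le\pi_{10}\pi_{01}.$$
Now $\pi_{10}$ is at most the probability that $i$ is the last wall $\le k$. Similarly, $\pi_{01}$ is at most the probability that $j$ is the first wall $>k$. Sum over $i$ and $j$. ∎

### A block of bounded variance

Assume for now that $0\le f_i\le1$. For an interval $J$ of bonds, put
$$Y(J)=\sum_{i\in J}f_i(\eta_i-\mathbb E\eta_i).$$
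The point of the next lemma is that the block may contain arbitrarily many walls on average.

**Lemma 11.** *Let $B$ be an interval of bonds such that $\operatorname{Var}Y(J)\le7$ for every initial or final segment $J$ of $B$, including $B$ itself. Then $\mathbb E\exp(|Y(B)|/1000)\le e$.*

*Proof.* Relabel so that $B=\{1,\dots,m\}$. Put $Y_k=Y(\{1,\dots,k\})$ and $Y_0=0$.

**A maximal inequality.** Let $\tau$ be the first $k$ with $Y_k\le-30$. Suppose that $\tau=k$ and $Y_m>-15$. Then $Y_m-Y_k>15$, so there is a first wall $\rho$ in $(k,m]$.

The coins consulted by particles $0,\dots,k$ force $\{\tau=k\}$. Those consulted by particles $\rho,\dots,m$ force the presence of all the walls in $(k,m]$, except possibly the one at $\rho$. As $0\le f_i\le 1$, they force $\{Y_m-Y_k\ge14\}$. The two sets of coins are disjoint by (9). By (8) and Chebyshev's inequality,
$$\mathbb P(\tau\le m)\le\mathbb P(Y_m\le-15)+\sum_k\mathbb P(\tau=k)\,\mathbb P(Y_m-Y_k\ge14)\le\frac7{225}+\frac7{196}\le\frac1{14}.$$
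The mirror argument gives $\mathbb P(\min_k(Y_m-Y_k)\le-30)\le1/14$. Also $\mathbb P(Y_m\ge30)\le7/900$. Outside these three events, $-30<Y_k<60$ for all $k$. Therefore the event
$$\mathcal E=\{|Y(J)|\ge90\text{ for some interval }J\subseteq B\}$$
has probability at most $1/4$.

**Separated fluctuations.** Scan $B$ from the left. Let $J_1$ be the shortest initial segment with $|Y(J_1)|\ge90$. Let $O_1$ be the maximal, possibly empty, run of wall-free bonds that follows it, and let $\rho_1$ be the next bond, which carries a wall. Restart after $\rho_1$, and continue until $B$ is exhausted.

Let $R$ be the number of completed intervals $J_r$. Each has $|Y(J_r)|\le91$. An unfinished last interval contributes less than 90 in absolute value.

The event $\mathcal E$ is forced by the coins of the particles adjacent to the bonds of any one $J_r$. The intervals $J_r$ are separated by walls, so these sets of coins are disjoint by (9). Iterating (8) gives $\mathbb P(R\ge r)\le4^{-r}$, and hence $\mathbb E2^R\le2$.

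**Wall-free runs.** Give bond $i$ the weight $f_i\mathbb E\eta_i\in[0,1]$. Split $B$ deterministically into consecutive cells of weight in $[90,91)$, followed by a remainder of weight less than 90. Let $G$ be the number of cells without a wall, and let $q_c$ be the probability that cell $c$ has no wall.

A cell without a wall causes $\mathcal E$. By (10),
$$\frac34\le\mathbb P(G=0)\le\prod_c(1-q_c),\qquad\text{so}\qquad \mathbb E2^G\le\prod_c(1+q_c)\le\frac43 .$$
Each run $O_r$ consists of whole wall-free cells and at most two further pieces, each of weight at most 91. Since $|Y(O_r)|$ is the weight of $O_r$, we get $\sum_r|Y(O_r)|\le91(2R+G)$.

**Conclusion.** Each bond $\rho_r$ contributes at most 1. Altogether,
$$|Y(B)|\le90+92R+91(2R+G)\le300(1+R+G).$$
Since $e^{0.3}<\sqrt2$, the Cauchy–Schwarz inequality gives
$$\mathbb Ee^{|Y(B)|/1000}\le\big(2\cdot\mathbb E2^R\cdot\mathbb E2^G\big)^{1/2}\le(16/3)^{1/2}<e .\qquad∎$$

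### Proof of Proposition 9

First let $0\le f_i\le1$. Split the bonds from left to right into blocks $B_1,\dots,B_b$, closing a block as soon as its variance reaches 4. The last block may have smaller variance.

Covariances are nonpositive, so adding one bond raises the variance by at most $1/4$. Hence $\operatorname{Var}Y(B_r)\le17/4$. If $B_r$ is cut into an initial segment $J$ and a final segment $J'$, Lemma 10 gives
$$\operatorname{Var}Y(J)+\operatorname{Var}Y(J')\le\operatorname{Var}Y(B_r)+2<7 .$$
So Lemma 11 applies to every block.

Two bonds in different blocks lie on opposite sides of at least one of the $b-1$ cuts. By Lemma 10 again,
$$\sigma^2\ge4(b-1)-2(b-1).$$
Thus $b\le1+\sigma^2/2$. For real $\theta$, the functions $e^{\theta Y(B_r)}$ are all increasing or all decreasing. By (10) and Lemma 11,
$$\log\mathbb Ee^{\theta Y}\le b\le1+\sigma^2/2\qquad(|\theta|\le1/1000).\tag{11}$$

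For general $f$, write $Y=Y_+-Y_-$ using the positive and negative parts of $f$. Their supports are disjoint, so $\operatorname{Cov}(Y_+,Y_-)\le0$. Hence $\operatorname{Var}Y_++\operatorname{Var}Y_-\le\sigma^2$. By Cauchy–Schwarz and (11), for $|\theta|\le1/2000$,
$$\log\mathbb Ee^{\theta Y}\le\tfrac12\log\mathbb Ee^{2\theta Y_+}+\tfrac12\log\mathbb Ee^{-2\theta Y_-}\le1+\sigma^2/4 .\qquad∎$$

### The cumulant bound for wall vectors

For complex $\theta$,
$$e^{\theta f_i\eta_i}=e^{\theta f_i}\big(1+t_i(1-\eta_i)\big),\qquad t_i=e^{-\theta f_i}-1 .$$
If $|\theta|<\log2$, then $|t_i|<1$. By (7), the function $\Lambda(\theta)=\log\mathbb Ee^{\theta Y}$, with $\Lambda(0)=0$, is analytic in this disc. For $|\theta|\le1/2000$, Proposition 9 gives
$$\operatorname{Re}\Lambda(\theta)\le\Lambda(\operatorname{Re}\theta)\le1+\sigma^2/4 .$$
The Borel–Carathéodory inequality says that an analytic function vanishing at 0, with real part at most $K$ on a disc of radius $r$ about 0, has $k$-th Taylor coefficient at most $2Kr^{-k}$ in modulus. This proves (2) for $\sum_if_i\eta_i$.

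## 6. Point processes: Theorems 2(b) and 3, and Corollary 4

Choose partition points $y_0<\dots<y_n$ outside the countable set of points that belong to $\Xi$ with positive probability. The occupation indicators of the cells $(y_{i-1},y_i]$ then form the wall vector of a KM vector, or a limit of such vectors. For walls this follows from their definition. For survivors it follows from Lemma 7, by exhausting the initial set with finite sets.

So (2) holds for linear statistics of these indicators. By Section 3, the number of occupied cells is distributed as a sum of independent Bernoulli variables.

**Proof of Theorem 2(b).** Take partitions with mesh tending to zero, such that the indicator of $(y_0,y_n]$ tends pointwise to that of $I$. Let $N_r$ be the number of occupied cells in the $r$-th partition. By local finiteness, almost surely $N_r=\Xi(I)$ for all large $r$.

Since $\operatorname{Var}N_r\le\mathbb EN_r$ and the $N_r$ are tight, Chebyshev's inequality shows that their means are bounded, say by $K$. Then $\mathbb Ee^{cN_r}\le\exp(K(e^c-1))$ for $c>0$. So $\Xi(I)$ has all exponential moments, and the moments and generating functions of $N_r$ converge to those of $\Xi(I)$.

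List the Bernoulli parameters of $N_r$ in decreasing order, padded with zeros, so that $\lambda_j^{(r)}\le K/j$. Along a subsequence, $\lambda_j^{(r)}\to\lambda_j$ for every $j$. For fixed $z$ and large $J$,
$$\sum_{j>J}\log\big(1+\lambda^{(r)}_j(z-1)\big)=(z-1)\sum_{j>J}\lambda_j^{(r)}+O(1/J)$$
uniformly in $r$. Letting $r\to\infty$ and then $J\to\infty$ gives the product formula, with $\gamma=\mathbb E\,\Xi(I)-\sum_j\lambda_j\ge0$. ∎

**Proof of Theorem 3.** First let $f$ be continuous. The sums of $f(y_i)$ over occupied cells converge almost surely to $Y$. They are dominated by $\Xi(I)$ for a fixed bounded interval $I$. So all moments converge, and (2) holds for $Y$.

A Borel $f$ is a limit, almost everywhere for the intensity measure of $\Xi$, of continuous functions bounded by 1 and supported in a fixed bounded interval. The same domination gives (2) again.

For the normal approximation we use [SS, Corollary 2.1]: if a standardized variable satisfies $|\kappa_k|\le k!/\Delta^{k-2}$ for all $k\ge3$, then its Kolmogorov distance from the standard Gaussian is at most $C/\Delta$. For $\sigma\ge1$, (2) gives this hypothesis with $\Delta=\sigma/(3\cdot2000^3)$. For $\sigma<1$, the bound $d(Y)\le C/\sigma$ is trivial. ∎

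**Proof of Corollary 4.**

(a) The upper bound is Theorem 3. By Chebyshev's inequality, at most $4\sigma+1$ integers carry mass at least $3/4$. The Kolmogorov distance from a continuous law is at least half the largest atom, which gives the lower bound.

(b) For finite sums of independent Bernoulli variables, the first assertion follows from Newton's inequalities. The second is Platonov's local limit theorem, which has exactly the stated form with an absolute constant. See [Pit] for both. Both pass to the limit $N_r\to\Xi(B)$.

(c) Here walls and survivors have the same law, and by scaling we may take $T=1$. Put $\Psi(x)=\operatorname{erfc}(x/2)$. By [TZ1] (see also [GF]), the intensity is $\pi^{-1/2}$ and the truncated two-point density is $g(x)=(\Psi\Psi''-\Psi'^2)(|x|)$. Since $\Psi$ is log-concave, $g\le0$. Integration by parts gives
$$\|g\|_1=2\Psi(0)\Psi'(0)+4\int_0^\infty\Psi'^2=\frac{2\sqrt2-2}{\sqrt\pi}.$$
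By Young's inequality,
$$\operatorname{Var}Y\ge(\pi^{-1/2}-\|g\|_1)\|f\|_2^2=\frac{3-2\sqrt2}{\sqrt\pi}\,\|f\|_2^2 .$$
Now apply Theorem 3. Optimality for $N_L$ follows from (a) and $\operatorname{Var}N_L\le\mathbb EN_L$. ∎

## 7. Signs of cumulants: proof of Proposition 5

We specify an elementary system with bonds $1,\dots,k$ through the motion of its walls, as in Section 4. Fix $m\in\{2,3\}$.

First merge the walls at bonds $1,\dots,m$ into a single wall at bond 1. Then use jumps to the right to make its position uniform on $\{1,\dots,m\}$. The indicators $\eta_1,\dots,\eta_m$ are now mutually exclusive, so
$$\kappa(\eta_1,\dots,\eta_m)=(-1)^{m-1}(m-1)!\,m^{-m}.$$

Next, for $j=m,\dots,k-1$ in turn, let the wall at $j+1$ jump to $j$ with probability $1/2$. Let $\varepsilon$ indicate that it stays. Then $\varepsilon$ is independent of the current $\eta_1,\dots,\eta_j$. The move replaces $\eta_j$ by $1+(\eta_j-1)\varepsilon$ and sets $\eta_{j+1}=\varepsilon$.

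Differentiate the new cumulant generating function in $\theta_j$ at $\theta_j=0$. The result is
$$1+\frac{\mathbb E\big[(\eta_j-1)e^{\sum_{i<j}\theta_i\eta_i}\big]}{\mathbb E\,e^{\sum_{i<j}\theta_i\eta_i}}\cdot\frac{\mathbb E[\varepsilon e^{\theta_{j+1}\varepsilon}]}{\mathbb E\,e^{\theta_{j+1}\varepsilon}} .$$
Differentiating once in each remaining variable at 0 shows that the move multiplies the mixed cumulant by $\operatorname{Var}\varepsilon=1/4$. At the end,
$$\kappa(\eta_1,\dots,\eta_k)=(-1)^{m-1}(m-1)!\,m^{-m}\,4^{m-k}.$$
This is negative for $m=2$ and positive for $m=3$. ∎
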